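# Tight Approximation Bounds for Minimum Consistent Subsets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $S$ of vertices in a connected vertex-colored graph is *consistent* if every vertex has a nearest neighbor in $S$ of its own color. The Minimum Consistent Subset (MCS) problem asks for a smallest such set. It is known to be NP-complete on trees and on interval graphs.

We determine its approximability on these classes, for any number of colors and up to a factor $n^{o(1)}$. We give a deterministic polynomial-time $n^{1/2+o(1)}$-approximation, and show that ratio $n^{1/2-\varepsilon}$ is impossible under the Exponential Time Hypothesis (ETH). More generally, for every fixed $\beta\ge1$, the best ratio in time $2^{O(\log^\beta n)}$ has exponent exactly $1/(1+\beta)$ under ETH. The same trade-off holds for edge-weighted graphs of bounded treewidth, circular-arc graphs, permutation graphs, and graphs of bounded clique-width. On circle graphs, in contrast, ETH excludes ratio $n^{1-\varepsilon}$ in quasi-polynomial time, even with four colors.

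## 1. Introduction

A nearest neighbor classifier stores a labeled training set and gives each query the label of a closest stored point. To save space and query time, Hart [15] proposed keeping only a subset that still classifies the whole training set correctly. Finding a smallest such subset is NP-hard even in the Euclidean plane [22], so it is natural to ask how well it can be approximated.

Let $(V,d)$ be a metric space on $n$ points with a coloring $C:V\to[c]$. Usually $d$ is the shortest-path metric of a connected graph. For $S\subseteq V$, put $d(x,S)=\min_{s\in S}d(x,s)$, with $d(x,\emptyset)=\infty$. Let $\mathrm{NN}(x,S)$ be the set of points of $S$ attaining this minimum. We say that $S$ *serves* $x$ if $\mathrm{NN}(x,S)$ contains a point of color $C(x)$. Graphs are unweighted unless stated otherwise, and logarithms are to base 2.

**Definition 1 (Minimum Consistent Subset).** A set $S\subseteq V$ is *consistent* if it serves every point of $V$. MCS asks for a consistent set of minimum size. We denote this size by $\mathrm{opt}$.

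Dey, Maheshwari and Nandy [9] solved MCS on two-colored trees, and Arimura et al. [2] extended this to any fixed number of colors. Banik et al. [4] proved NP-completeness on trees and interval graphs, and logarithmic inapproximability on general graphs. They also gave an $O(2^{6c}n^6)$-time algorithm for trees. Later exact algorithms cover bounded vertex cover number and neighborhood diversity [5]. Ganian, Vasilakis and Wietheger [12] obtained time $3^{c(\mathrm{tw}+1)}n^{\mathrm{tw}+O(1)}$ on weighted graphs of treewidth $\mathrm{tw}$.

Much less is known about approximation. For general metrics, Gottlieb, Kontorovich and Nisnevitch [14] gave upper and lower bounds in terms of the margin and the doubling dimension. Banik et al. [4] asked about interval, circular-arc and circle graphs, and approximation is again listed as an open direction in [12].

A preprint of Manna [18] states APX-hardness on circle graphs and a $(4c+2)$-approximation on interval graphs. Our hard interval graphs have $c=n^{o(1)}$, so the second statement is incompatible with ETH. The difficulty we see in its proof is that a vertex served by a set need not be served by a superset.

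**New Results:** Fix $\beta\ge1$ and $\varepsilon>0$. The case $\beta=1$ is polynomial time.

- In Section 3, we give an $n^{1/(1+\beta)+o(1)}$-approximation running in time $2^{O(\log^\beta n)}$ (Theorem 11). It applies to every metric with a layout of bounded width, a notion defined in Section 2. This covers all the classes in the abstract except circle graphs.
- In Sections 5 and 6, we show that under ETH no algorithm with this running time achieves ratio $n^{1/(1+\beta)-\varepsilon}$ on trees or on interval graphs (Theorems 16 and 18). Both reductions start from a gap construction given in Section 4.
- In Section 7, we show that under ETH no quasi-polynomial-time algorithm achieves ratio $n^{1-\varepsilon}$ on four-colored circle graphs (Theorem 20). Ratio $n$ is trivial.

This determines the approximation exponent for trees and for all three classes named in [4]. For every fixed $\varepsilon$, our algorithm achieves ratio $n^\varepsilon$ in quasi-polynomial time. Hence the lower bounds for trees and interval graphs cannot be turned into NP-hardness results unless NP has quasi-polynomial-time algorithms.

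## 2. Preliminary Results

We first define a metric analogue of the neighborhood representatives used for mim-width [6].

**Definition 2 (Width).** Let $A\subseteq R\subseteq V$. A *representative of $A$ for $R$* is a set $A'\subseteq A$ with $d(x,A')=d(x,A)$ for all $x\notin R$. The set $R$ is *$t$-thin* if each of its subsets has a representative for $R$ of size at most $t$.

A *layout* is a rooted binary tree with leaf set $V$. Write $V_a$ for the set of leaves below a node $a$. The layout has *width* at most $w$ if every $V_a$ and every $V\setminus V_a$ is $w$-thin.

For constant $t$, representatives can be found in polynomial time by enumeration.

**Lemma 3.** *Layouts of bounded width can be computed in polynomial time for graphs of bounded treewidth with positive edge weights. The same holds for interval graphs, circular-arc graphs, permutation graphs, and graphs of bounded clique-width.*

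*Proof.* Take a rooted tree decomposition of bounded width [7]. Attach each vertex as a leaf to a bag containing it. Make the tree binary by duplicating bags, deleting branches without such leaves, and suppressing unary nodes. For each cut of the resulting layout, one bag meets every path across the cut. A representative of $A$ is obtained by keeping, for each vertex of that bag, a nearest member of $A$.

The other classes have polynomial-time computable layouts of bounded mim-width $w$; see [6], and [20] together with the fact that mim-width is at most rank-width. This means that the bipartite graph of edges across any cut has no induced matching larger than $w$. We show that both sides of such a cut are $2w$-thin.

Let $R$ be one side, and let $\{a_1,\dots,a_k\}$ be an inclusion-minimal representative for $R$. By minimality, each $a_i$ is the unique nearest member of this set for some $x_i\notin R$. It is then also the unique nearest member for every vertex on a shortest $a_i$–$x_i$ path. Choose such a path, let $u_iv_i$ be an edge on which it leaves $R$, and put $\ell_i=d(a_i,u_i)$.

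Suppose $u_i$ is adjacent to $v_j$ with $i\ne j$. Uniqueness at $v_j$ gives $\ell_j+1<\ell_i+1$, and uniqueness at $u_i$ gives $\ell_i<\ell_j+2$. Hence $\ell_i=\ell_j+1$. The edges $u_iv_i$ with $\ell_i$ of a given parity therefore form an induced matching, and $k\le2w$. ∎

**Lemma 4.** *Given a layout of width $w$, put $t=2w$ and $L=\lceil\log n\rceil$. In polynomial time one can compute partitions $\mathcal R_0,\dots,\mathcal R_L=\{V\}$ of $V$, each refining the next, such that every $R\in\mathcal R_j$ satisfies:*

1. *$|R|\le2^j$;*
2. *$R$ and $V\setminus R$ are $t$-thin;*
3. *$R$ contains at most $10\cdot2^i$ members of $\mathcal R_{j-i}$, for $0\le i\le j$.*

*Proof.* Call a set a *cluster* if it has the form $V_a$, or $V_a\setminus V_b$ with $b$ below $a$. The union and the intersection of two $w$-thin sets are $2w$-thin, by taking the union of two representatives. So clusters satisfy (2).

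We claim that a cluster $R$ with $|R|\ge2$ splits into at most five clusters of size at most $|R|/2$. If $R=V_a\setminus V_b$, list the subtrees hanging off the path from $a$ to $b$. Let $V_z$ be the first one at which their cumulative size exceeds $|R|/2$. The parts before and after $V_z$ are clusters of size at most $|R|/2$. If $R=V_a$, put $z=a$. In either case, if $|V_z|>|R|/2$, take a deepest node $y$ in the subtree of $z$ with $|V_y|>|R|/2$. Split $V_z$ into $V_z\setminus V_y$ and the leaf sets of the two children of $y$. This proves the claim.

Apply the claim recursively to $V$, and let $\mathcal R_j$ consist of the maximal resulting clusters of size at most $2^j$. Resulting clusters with size in $(2^\ell,2^{\ell+1}]$ are pairwise disjoint. Hence a member of $\mathcal R_j$ contains fewer than $2^{i+1}$ of them with size above $2^{j-i}$. Each has at most five children, which gives (3). ∎

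We call the members of $\mathcal R_j$ *regions of level $j$*. A set occurring in several partitions counts as a separate region at each level.

The next lemma is the group Steiner tree rounding of Garg, Konjevod and Ravi [13], derandomized in [8]. We include a proof of the form that we need. A *rooted subtree* is a subtree containing the root.

**Lemma 5.** *Consider a rooted tree of height $H$ with nonnegative node costs, and at most $n$ nonempty groups of nodes. In deterministic polynomial time one can find a rooted subtree meeting every group whose cost is $O((H+1)\log n)$ times the minimum.*

*Proof.* Consider a linear program with variables $x_v\ge0$, where $x_{\rm root}=1$ and $x_v\le x_{{\rm parent}(v)}$. For each group, it has values $y_v\ge0$ on the group that sum to 1, and whose sum $Y_u$ over the subtree of any node $u$ is at most $x_u$. Let $\lambda$ be the minimum of $\sum_v{\rm cost}(v)x_v$. It is at most the integral optimum. Discard the nodes with $x_v=0$. If $\lambda=0$, output the remaining nodes.

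Otherwise, give each non-root node $v$ an independent coin with success probability $x_v/x_{{\rm parent}(v)}$. Keep $v$ if all coins on its root path succeed. For a group, let $W$ be the sum of $y_v/x_v$ over the kept nodes. Then $\mathbb EW=1$ and
$$\mathbb EW^2=\sum_{v,v'}\frac{y_vy_{v'}}{x_{{\rm lca}(v,v')}}\le\sum_u\frac{Y_u^2}{x_u}\le\sum_uY_u\le H+1 .$$
Thus $\phi=1-(1-W/(H+1))^2$ has expectation at least $1/(H+1)$. It is also at most the indicator that the group is met.

Suppose $g$ groups remain unmet. Summing over them, the quantity $\sum\phi-g\cdot{\rm cost}/(2(H+1)\lambda)$ has positive expectation. Its conditional expectations are computable in polynomial time. Fixing the coins one at a time therefore gives a subtree that meets $g'\ge1$ of these groups at cost at most $2(H+1)\lambda g'/g$. Repeat until all groups are met, and bound the total cost by a harmonic sum. ∎

## 3. MCS on Metrics of Bounded Width: An Approximation Algorithm

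Fix $\beta\ge1$ and the constant $t$ of Lemma 4. Put
$$\alpha=\frac{1+3\log\log L/\log L}{1+\beta},\qquad b=\lfloor\beta\log L-\log\log L\rfloor,\qquad b'=\lceil(1+\beta)\log L\rceil .$$
Let $a$ be a sufficiently large constant depending on $t$ and $\beta$. Instances of bounded size are solved by brute force. So we may assume that $n$ is large, that $a\le b<b'$, and that $\alpha\le3/4$.

**Intuition:** Adding a point to a solution can destroy consistency, but a union of solutions is again a solution. If we know roughly how many points the optimum uses in a region, we can buy a few recursively computed solutions that shield its subregions from one another. This replaces a guess of distances by a guess of one power of two, which we call a budget. Near the top we enumerate the budgets, in the middle we let subregions inherit them, and further down we choose them by Lemma 5. For $\beta=1$, this resembles the balance between grouping and greedy selection behind the $O(\sqrt m)$ ratio for Set Cover with $m$ sets; see [19] for ratios in terms of $m$.

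**Definition 6 (Context).** A *context* is a triple $\Gamma=(R,I,E)$, where $R$ is a region, $I\subseteq R$, $E\subseteq V\setminus R$, and $|I|,|E|\le t$. A set $X\subseteq R$ is *valid* for $\Gamma$ if:

- **(V1)** $d(x,X)\ge d(x,I)$ for every $x\notin R$;
- **(V2)** $X$ serves every $x\in R$ with $d(x,X)<d(x,E)$.

The nonempty valid sets for $(V,\emptyset,\emptyset)$ are exactly the consistent sets.

Let $Q_1,\dots,Q_k$ be regions partitioning $R$, and let $A\subseteq R$. Let $I_i$ be a representative of $A\cap Q_i$ for $Q_i$. Let $E_i$ be a representative of $E\cup\bigcup_{h\ne i}I_h$ for $V\setminus Q_i$. Both are chosen of size at most $t$ by a fixed rule. We call the contexts $(Q_i,I_i,E_i)$ *derived from $\Gamma$ and $A$*. They are determined by $E$ and the sets $I_i$.

**Lemma 7.** *If $X\subseteq A$ is valid for $\Gamma$, then $X\cap Q_i$ is valid for $(Q_i,I_i,E_i)$.*

*Proof.* For $x\notin Q_i$ we have $d(x,X\cap Q_i)\ge d(x,A\cap Q_i)=d(x,I_i)$, which is (V1). For $x\in Q_i$ we have
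$$d(x,E_i)=\min\{d(x,E),d(x,A\setminus Q_i)\}\le\min\{d(x,E),d(x,X\setminus Q_i)\}.$$
So if $d(x,X\cap Q_i)<d(x,E_i)$, then $X$ serves $x$ and $\mathrm{NN}(x,X)=\mathrm{NN}(x,X\cap Q_i)$. This gives (V2). ∎

**The table.** For every context $\Gamma=(R,I,E)$ and every $s\in R$, we compute an entry $T[\Gamma,s]$. It is either undefined or a valid set containing $s$. We proceed by increasing level $j$ of $R$ and maintain the following invariant:

> $(\ast)$ If $O$ is valid for $\Gamma$ and $s\in O$, then $T[\Gamma,s]$ is defined and has size at most $2^{\alpha j}|O|$.

For $j\le a$ we use brute force. Now fix $\Gamma$ and $s$ with $j>a$. A subregion of $R$ of level $j-i$ is said to have *depth* $i$.

A *budget* is a member of $\{0,1,2,4,\dots,2^L\}$. The *free depths* are
$$i_0=b',\qquad i_{k+1}=i_k+1+\lfloor\alpha(i_k-b')\rfloor .$$
Their distances from $b'$ grow geometrically. So the number $H$ of free depths smaller than $L$ is $O(\log L)$.

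**Guesses.** We try all ways of choosing:

- a set $I_Q\subseteq Q$ of size at most $t$ for every region $Q$ of depth $a$;
- a budget for every region whose depth is between $a$ and $\min\{b,j-1\}$.

Put $Z=\{s\}\cup\bigcup_QI_Q$. From $E$ and the sets $I_Q$, we form contexts for the regions of depth $a$ as above.

**Construction of the budget tree.** The root carries the set $Z$. Every other node is a pair $\nu=(\Gamma',M)$, where $M$ is a budget and $\Gamma'$ is a context on a region $Q$ of depth $i$, with $a\le i<j$. The children of the root are the contexts of depth $a$ with their guessed budgets. For such a node $\nu$, define
$$A_\nu=\{u\in Q:\ T[\Gamma',u]\text{ is defined and has size at most }2^{\alpha(j-i)}M\}.$$
From $\Gamma'$ and $A_\nu$, derive contexts $(Q',I',E')$ for the at most 20 subregions $Q'$ of $Q$ of depth $i+1$. The node $\nu$ carries the union $X_\nu$ of the entries $T[\Gamma',u]$ over all $u$ in these sets $I'$. Thus $X_\nu$ contains every $I'$, and
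$$|X_\nu|\le20t\,2^{\alpha(j-i)}M.\tag{1}$$

If $i+1<j$, the children of $\nu$ are the derived contexts, each paired with:

- its guessed budget, if $i+1\le b$;
- every possible budget, if $i+1$ is free;
- the inherited budget $M$, otherwise.

Each region occurs in at most $(L+2)^H=n^{o(1)}$ nodes, so the tree has polynomial size.

**Choosing a subtree.** Call $x\in R$ a *client* if $d(x,Z)<d(x,E)$. For a client $x$, put
$$N_x=\{u\in R:\ d(x,u)<d(x,Z),\ \text{ or }\ d(x,u)=d(x,Z)\text{ and }C(u)=C(x)\}.$$

Merge every non-root node of non-free depth into its parent. The contracted tree has height at most $H$. Give its root cost zero, and give every other merged node the total size of its sets as its cost. For each client $x$, form the group of merged nodes whose sets meet $N_x$. If some group is empty, discard the guess. Otherwise apply Lemma 5, and let $X$ be the union of all sets carried by the resulting subtree.

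We store in $T[\Gamma,s]$ the smallest valid set $X$ obtained over all guesses.

To prove $(\ast)$, fix a valid set $O$ containing $s$. Let $M^*(Q)$ be the least budget that is at least $|O\cap Q|$, so that $M^*(Q)\le2|O\cap Q|$. From now on we consider the *correct guess*. In it, the contexts of depth $a$ are derived from $\Gamma$ and $O$, and the guessed budgets are the values $M^*(Q)$. In particular, $Z\subseteq O$.

**Lemma 8.** *Let $X$ be the union of the sets carried by a rooted subtree of the budget tree. If $X$ meets $N_x$ for every client $x$, then $X$ is valid for $\Gamma$.*

*Proof.* List the sets that make up $X$: first $Z$, and then the table entries in top-down order. Each entry $Y$ in the list is valid for some context $(Q,I',E')$. By construction, $I'$ is contained in the union of the earlier sets, and $E'$ is contained in that union together with $E$.

Let $x\notin R$. Since $Z\subseteq O$, we have $d(x,Z)\ge d(x,I)$. Each entry satisfies $d(x,Y)\ge d(x,I')$. Induction along the list gives (V1).

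Now let $x\in R$ with $d(x,X)<d(x,E)$, and consider the first set in the list that attains $d(x,X)$.

- If it is an entry $Y$, then $d(x,Y)<d(x,I')$ and $d(x,Y)<d(x,E')$. By (V1) for $Y$, we have $x\in Q$. By (V2), $Y$ serves $x$, and hence so does $X$.
- If it is $Z$, then $x$ is a client and no point of $X$ is closer to $x$ than $Z$ is. Any point of $X\cap N_x$ is therefore a nearest point of color $C(x)$.

This proves (V2). ∎

The *canonical subtree* is obtained by choosing the budget $M^*(Q)$ for each region $Q$ of free depth. It has exactly one node for each region of depth $a,\dots,j-1$, and it is a union of merged nodes.

**Lemma 9.** *The sets carried by the canonical subtree together contain $O$. In particular, they meet every $N_x$.*

*Proof.* We claim that at every canonical node $\nu=(\Gamma',M)$ with region $Q$, the set $O\cap Q$ is valid for $\Gamma'$. At depth $a$ this is Lemma 7. Suppose that it holds at $\nu$. Guessed, chosen and inherited budgets all satisfy $M\ge|O\cap Q|$. So $(\ast)$ at a lower level gives $O\cap Q\subseteq A_\nu$, and Lemma 7 passes the claim to the children.

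At depth $j-1$ the subregions are singletons. As $n\ge2$, the only representative of $\{u\}$ for $\{u\}$ is $\{u\}$ itself. Hence $X_\nu\supseteq A_\nu\supseteq O\cap Q$ at this depth.

Finally, a client $x$ satisfies $d(x,O)\le d(x,Z)<d(x,E)$. So $O$ serves $x$, and a nearest point of color $C(x)$ in $O$ belongs to $N_x$. ∎

**Lemma 10.** *For the correct guess, the algorithm finds a valid set $X$ with $|X|\le K$, where $K=2^{\alpha j}|O|$.*

*Proof.* Lemmas 8 and 9 give existence and validity. In this proof, hidden constants depend only on $\beta$.

At a guessed or free depth, the canonical budgets sum to at most $2|O|$. After $\Delta$ steps of inheritance, they sum to at most $20\cdot2^\Delta|O|$ by Lemma 4. If $i$ is the depth reached, then by (1) the canonical nodes of depth $i$ carry sets of total size at most
$$400t\,2^{\Delta-\alpha i}K.$$

The merged root consists of $Z$ and all nodes of depth less than $b'$. These nodes are all canonical. We have $|Z|\le|O|\le2^{-\alpha a}K$ and $2^{\alpha b'}=\Theta(L\log^3L)$. So the merged root contributes at most
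$$2^{-\alpha a}K+400tK\Big(\sum_{i\ge a}2^{-\alpha i}+\sum_{b<i<b'}2^{(1-\alpha)i-b}\Big)=O(tK)\Big(2^{-\alpha a}+\frac1{\log^2L}\Big).$$

For $i=i_k+\Delta<i_{k+1}$ we have $\Delta\le\alpha(i_k-b')$, and hence $2^{\Delta-\alpha i}\le2^{-\alpha b'}2^{-\alpha\Delta}$. So the rest of the canonical subtree costs $O(tHK2^{-\alpha b'})$. Lemma 5 loses a further factor $O(HL)$, which gives a contribution of
$$O(tH^2LK2^{-\alpha b'})=O(tK/\log L).$$

For a sufficiently large constant $a$ and sufficiently large $n$, the two contributions sum to at most $K$. ∎

This proves $(\ast)$. We output the smallest entry $T[(V,\emptyset,\emptyset),s]$ over all $s\in V$. It is consistent and has size at most $2^{\alpha L}\mathrm{opt}\le2n^\alpha\mathrm{opt}$.

**Running time of the algorithm.** The table has $n^{O(t)}$ entries. For each entry, there are $n^{O(t2^a)}$ guesses of the sets $I_Q$ and at most $(L+2)^{20\cdot2^b}=2^{O(L^\beta)}$ guesses of the budgets. Each guess is processed in polynomial time. We obtain the following theorem.

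**Theorem 11.** *Fix $w$ and $\beta\ge1$. Given an $n$-point metric with any number of colors and a layout of width $w$, one can approximate MCS within a factor*
$$n^{\frac1{1+\beta}+O\left(\frac{\log\log\log n}{\log\log n}\right)}$$
*in deterministic time $2^{O(\log^\beta n)}$. In particular, this holds for all graph classes in Lemma 3.*

## 4. A Gap Construction for Monotone Tests

We use ETH in the form that 3SAT instances with $N_0$ variables and clauses cannot be decided in deterministic time $2^{o(N_0)}$ [16].

A *test* on a ground set $U$ is a family of nonempty subsets of $U$. Its *support* is their union. A set $X\subseteq U$ *passes* the test if it contains one of its members. We construct tests with small supports for which the minimum size of a set passing all of them is hard to estimate within a power of $|U|$. For Set Cover, Nelson [19] proved a gap of the form $2^{\log^{1-o(1)}m}$ in the number $m$ of sets, which would not suffice here.

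We combine two known ideas: reading many proof positions along a curve [3], and using list recovery or dispersers to create gaps for monotone problems [21]. The list recovery lemma below uses the differential-equation method of Kopparty [17]. Kalev and Ta-Shma [11] used that method to obtain much sharper expansion bounds.

Let $\mathbb F=\mathbb F_p$ with $p$ prime. For $f\in\mathbb F[z]$, write $J^s_zf=(f(z),f'(z),\dots,f^{(s-1)}(z))$.

**Lemma 12.** *Let $1\le\Delta\le p/4$, and let $\Lambda\subseteq\mathbb F^{s+1}$ have size at most $(p/(4\Delta))^{s+1}/(s+1)!$. Then at most $p^{s+2}$ polynomials $f$ of degree at most $\Delta$ satisfy $(z,J^s_zf)\in\Lambda$ for at least $p/2$ values of $z$.*

*Proof.* Put $D=\lfloor p/(4\Delta)\rfloor$. Since $\binom{D+s+1}{s+1}>|\Lambda|$, some nonzero polynomial $Q_0(Z,Y_0,\dots,Y_{s-1})$ of total degree at most $D$ vanishes on $\Lambda$. Write $Q[f]=Q(z,f,\dots,f^{(s-1)})$. For any $f$ in the statement, $Q_0[f]$ has degree at most $p/4$ and at least $p/2$ roots. So $Q_0[f]=0$.

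As long as $Q_i$ involves some $Y$-variable, let $Q_{i+1}$ be its partial derivative with respect to the highest one. This derivative is nonzero because $D<p$. After at most $D$ steps we reach a nonzero polynomial in $Z$ alone. Hence, for each $f$, there is an $i<D$ with $Q_i[f]=0$ and $Q_{i+1}[f]\ne0$. The latter has degree below $p$, so it is nonzero at some $z_0\in\mathbb F$.

Let $Y_e$ be the highest variable of $Q_i$. Differentiating $Q_i[f]=0$ exactly $k\ge1$ times gives
$$Q_{i+1}[f]\cdot f^{(e+k)}+\big(\text{a fixed polynomial in }z,f,\dots,f^{(e+k-1)}\big)=0 .$$
Thus $(i,z_0,J^s_{z_0}f)$ determines all derivatives of $f$ at $z_0$. Since $\deg f<p$, it determines $f$. There are at most $Dp^{s+1}\le p^{s+2}$ such triples. ∎

**The starting point.** Fix integers $\kappa\ge2$ and $r\ge1$. Hidden constants may depend on them, and $N_0$ is assumed to be large.

Dinur's quasi-linear PCP theorem [10] turns a 3SAT instance $\varphi$ of size $N_0$, in polynomial time, into an instance $\psi$ of size $N=N_0\,\mathrm{polylog}\,N_0$. If $\varphi$ is satisfiable, so is $\psi$. Otherwise, every assignment violates a constant fraction of the clauses of $\psi$.

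Consider the following game. A verifier picks $k$ random clauses of $\psi$ and a random position in each. The first prover receives the clauses and returns $3k$ bits satisfying them. The second prover receives the $k$ variables at the chosen positions and returns $k$ bits. The verifier accepts if the answers agree at those positions. By Raz's parallel repetition theorem [23], if $\varphi$ is unsatisfiable, the provers win with probability at most $2^{-c_0k}$ for an absolute constant $c_0>0$.

**Construction of the tests.** Put $h=\lceil N^{1/\kappa}\rceil$. Choose a prime $p=\Theta(N^{1/(\kappa-1)})$ with $h\le p^{1-1/\kappa}$. Identify the variables of $\psi$ with distinct points of $[h]^\kappa\subseteq\mathbb F^\kappa$. Set
$$s=2\kappa(r+3),\qquad \mu=\binom{s-1+\kappa}{\kappa}.$$
Choose $k=O(\log p)$ with $2^{-c_0k}<p^{-2(s+2)}$, and put $q=3k$ and $\Delta=\kappa hq$. The ground set is
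$$U=\mathbb F^\kappa\times\mathbb F^{r+1},\qquad m=|U|=p^{\kappa+r+1}.$$

A *germ* is a $\kappa$-variate polynomial of total degree less than $s$. Read the $\mu$ coefficients of a germ $w$ as those of a univariate polynomial $\hat w$ of degree less than $\mu$. For $x\in\mathbb F^\kappa$, put
$$\mathrm{enc}(x,w)=\{(x,(z,J^r_z\hat w)):z\in\mathbb F\}\subseteq U .$$

Each question to a prover determines a $q$-tuple of variables. For the second prover, we pad the tuple by repeating its last variable. A *curve through* this tuple is a map $\gamma:\mathbb F\to\mathbb F^\kappa$, with coordinates of degree at most $q$, whose values at $1,\dots,q$ form the tuple. There are $p^\kappa$ such curves. For a random one, $\gamma(z)$ is uniform whenever $z\notin[q]$.

For a germ $w$, let $\pi_{\gamma,z}(w)\in\mathbb F^s$ be the result of applying $J^s_0$ to the polynomial $\zeta\mapsto w(\gamma(z+\zeta)-\gamma(z))$. A *certificate for $f$ along $\gamma$* is a set
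$$\bigcup_{z\in\mathbb F}\mathrm{enc}(\gamma(z),w_z),\qquad\text{where the germs }w_z\text{ satisfy }\pi_{\gamma,z}(w_z)=J^s_zf\text{ for all }z .$$

We create one test for each choice of the verifier and each pair $\gamma_1,\gamma_2$ of curves through the two questions. A member of the test is the union of a certificate for $f_1$ along $\gamma_1$ and a certificate for $f_2$ along $\gamma_2$. Here $f_1$ and $f_2$ range over the polynomials of degree at most $\Delta$ for which $(f_1(1),\dots,f_1(q))$ and $(f_2(1),\dots,f_2(k))$ are accepted answers.

There are $2^{O(\log^2p)}$ tests. Each has at most $p^{2\mu p}$ members and a support of size at most $2p^{r+2}$. They can be listed in time $2^{O(p^2)}$.

**Lemma 13.** *There is a constant $\eta>0$ with the following property. If $\varphi$ is satisfiable, some set of size $p^{\kappa+1}$ passes all tests. Otherwise, no set of size at most $\eta m/4$ passes all tests.*

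*Proof.* Suppose $\varphi$ is satisfiable. Extend a satisfying assignment of $\psi$ to a polynomial $P$ on $\mathbb F^\kappa$ of degree less than $h$ in each variable. Let $w_x$ be the polynomial $y\mapsto P(x+y)$ truncated to total degree less than $s$. Then $X=\bigcup_x\mathrm{enc}(x,w_x)$ has size $p^{\kappa+1}$. For every curve $\gamma$, the polynomial $P\circ\gamma$ has degree at most $\Delta$, and $\pi_{\gamma,z}(w_{\gamma(z)})=J^s_z(P\circ\gamma)$. So $X$ contains a certificate for $P\circ\gamma$ along every curve $\gamma$, and it passes all tests.

Conversely, put $\eta=(4\mu)^{-(r+1)}/(r+1)!$. Suppose that $X$ passes all tests and $|X|\le\eta m/4$. Call $x\in\mathbb F^\kappa$ *light* if at most $\eta p^{r+1}$ elements of $X$ have first component $x$. At least three quarters of the points are light. By Lemma 12 with parameters $\mu$ and $r$, a light point $x$ has at most $p^{r+2}$ germs $w$ with $\mathrm{enc}(x,w)\subseteq X$.

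For each question, fix a curve $\gamma$ through it such that $\gamma(z)$ is light for at least $\frac34(p-q)\ge p/2$ values of $z$. Such a curve exists by averaging. Define
$$\Lambda=\{(z,\pi_{\gamma,z}(w)):\ \gamma(z)\text{ is light and }\mathrm{enc}(\gamma(z),w)\subseteq X\}.$$
Then $|\Lambda|\le p^{r+3}$. Since $p/(4\Delta)\ge p^{1/(2\kappa)}$ and $s=2\kappa(r+3)$, Lemma 12 applies. Hence $X$ contains certificates along $\gamma$ for at most $p^{s+2}$ polynomials of degree at most $\Delta$. This list of polynomials depends only on the question.

Let each prover answer with a uniformly random polynomial from the list for its question. Since $X$ passes the test for the two fixed curves, the two lists always contain an accepted pair. The provers win with probability at least $p^{-2(s+2)}>2^{-c_0k}$, so $\varphi$ is satisfiable. ∎

If some test has no member, then $\varphi$ is unsatisfiable and we are done. We therefore assume that $U$ passes all tests. Let $\tau\ge1$ be the minimum size of a set passing all tests.

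Each of our reductions composes this instance with itself $D$ times. This is the usual self-improvement of monotone problems; compare [1]. The following calculation is common to all three.

**Lemma 14.** *Let $e\ge2$ be an integer with $\beta e<\kappa-1$, and put $D=p^e$. Suppose that in time $m^{O(D)}$ one can construct a colored $n$-vertex graph in a class $\mathcal G$ with*
$$m^D\le n\le2^{O(D)}m^D,\qquad\tau^D\le\mathrm{opt}\le2^{O(D)}\tau^D.$$
*Then, under ETH, MCS on $\mathcal G$ has no $n^\theta$-approximation in time $2^{O(\log^\beta n)}$ for any fixed $\theta<r/(\kappa+r+1)$.*

*Proof.* By Lemma 13, the bounds on $\mathrm{opt}$ in the unsatisfiable and satisfiable cases differ by a factor of at least
$$p^{rD}2^{-O(D)}=n^{r/(\kappa+r+1)-o(1)}.$$
So the approximation algorithm would decide $\varphi$. Since $\log n=O(p^e\log p)$, the total time would be $2^{O(p^{\beta e}\log^\beta p)}$. This is $2^{o(N_0)}$, because $p^{\kappa-1}=N_0\,\mathrm{polylog}\,N_0$ and $\beta e<\kappa-1$. ∎

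**Conversion to Hitting Set.** For each test, with support $W$, list all sets $B\subseteq W$ such that $W\setminus B$ fails the test. A set passes the test if and only if it meets every listed $B$. Over all tests, this gives a family $\mathcal B$ of $2^{O(p^{r+2})}$ nonempty subsets of $U$, computable in time $2^{O(p^{r+2})}$. Its minimum hitting set has size $\tau$. Let $U^*$ be one such hitting set.

## 5. Hardness of Approximating MCS on Trees

We use a neutral color, one color $\star$ of *level* 0, and a color $(j,B)$ of *level* $j$ for each $j\in[D]$ and $B\in\mathcal B$.

**Construction of $T_j$.** The rooted tree $T_0$ is a single vertex of color $\star$. For $j\ge1$, the tree $T_j$ has a neutral root $v$ with the following children.

- **Demand leaves.** For each $B\in\mathcal B$, there is a leaf of color $(j,B)$.
- **Element gadgets.** For each $u\in U$, there is a neutral vertex $g_u$. Its children are a neutral leaf, a leaf of color $(j,B)$ for each $B\ni u$, and the root of a copy of $T_{j-1}$, called the *$u$-copy*.
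- **Supply gadget.** There is a neutral vertex $g_*$. Its children are a neutral leaf and one leaf of each color of level less than $j$.

**Lemma 15.** *The tree $T_D$ has between $m^D$ and $O(D^2|\mathcal B|m^D)$ vertices, and $\tau^D\le\mathrm{opt}=O(D^2|\mathcal B|\tau^D)$.*

*Proof.* The vertex count follows from the construction.

*Upper bound.* Declare $T_D$ active. In an active copy of $T_j$ with $j\ge1$, declare the $u$-copies with $u\in U^*$ active. Put into $S$ all leaves adjacent to $g_*$ or to some $g_u$ with $u\in U^*$. This includes the active copies of $T_0$. Then $|S|=O(D^2|\mathcal B|\tau^D)$.

The root $v$ of such an active copy is at distance 2 from $S$. Its nearest points include the neutral color and every color of level at most $j$. This serves $v$ and its demand leaves. It also serves every vertex in the branch of a gadget $g_u$ with $u\notin U^*$, since that branch contains no point of $S$. The vertex $g_*$ and the vertices $g_u$ with $u\in U^*$ are served by their neutral leaves. Hence $S$ is consistent.

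*Lower bound.* Let $S$ be consistent. Call a copy of $T_j$ with root $v$ *starved* if no point of $\mathrm{NN}(v,S)$ outside the copy has a color of level $j$. The whole tree is starved. We show by induction that a starved copy of $T_j$ contains at least $\tau^j$ points of $S$. A starved copy of $T_0$ can only be served by itself, which settles $j=0$.

Let $j\ge1$. Outside the $u$-copy, every vertex within distance 2 of $g_u$ is neutral or has a color of level $j$. Also, any nearest point of the root of the $u$-copy that lies outside that copy is a nearest point of $g_u$. Therefore
$$d(g_u,S)\le2\ \Longrightarrow\ \text{the }u\text{-copy is starved}.\tag{2}$$
There are two cases.

- If $d(v,S)\le1$, then all $m\ge\tau$ of the $u$-copies are starved by (2).
- If $d(v,S)\ge2$, then each demand leaf has the same nearest points as $v$. So for every $B\in\mathcal B$, some point of $\mathrm{NN}(v,S)$ has color $(j,B)$. This point lies inside our starved copy, so it is a leaf at some $g_u$ with $u\in B$. By (2), that $u$-copy is starved. The elements $u$ with starved $u$-copies thus form a hitting set.

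In both cases, our copy contains at least $\tau$ disjoint starved copies of $T_{j-1}$. ∎

**Theorem 16.** *Assume ETH. For all fixed $\beta\ge1$ and $\varepsilon>0$, MCS on trees has no $n^{1/(1+\beta)-\varepsilon}$-approximation running in time $2^{O(\log^\beta n)}$.*

*Proof.* Take $e=r+2$ and $\kappa=\lfloor\beta e\rfloor+2$. Then $|\mathcal B|=2^{O(D)}$, so Lemma 15 gives the hypothesis of Lemma 14. As $r$ grows, $r/(\kappa+r+1)$ tends to $1/(1+\beta)$. ∎

## 6. Hardness of Approximating MCS on Interval Graphs

**Interval graph construction.** Take a complete $m$-ary tree of height $D$ in which the children of each node are indexed by $U$. Assign an interval to each node so that its children receive pairwise disjoint proper subintervals. A node $\nu$ of height $j$ contributes two sets of vertices.

- **Demand intervals $K_\nu$.** These are copies of the interval of $\nu$, one for each color of level $j$.
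- **Supply points $P_\nu$.** These are distinct points of the interval of $\nu$ lying outside the intervals of its children. If $\nu$ is the $u$-child of its parent, there is one point of color $(j+1,B)$ for each $B\ni u$. If $j=0$, there is also one point of color $\star$.

Let $G_D$ be the intersection graph. The demand intervals of the root are adjacent to all other vertices, so $G_D$ has diameter at most 2.

**Lemma 17.** *The graph $G_D$ has between $m^D$ and $O(D|\mathcal B|m^D)$ vertices, and $\tau^D\le\mathrm{opt}=O(D|\mathcal B|\tau^D)$.*

*Proof.* The vertex count is immediate.

*Upper bound.* Call a node active if its path from the root uses only indices in $U^*$. Let $S$ be the union of the sets $P_\nu$ over the active nodes. It has the stated size and contains every color. Each demand interval of an active node has a neighbor in $S$ of its own color. Every other vertex outside $S$ has no neighbor in $S$. It is therefore at distance exactly 2 from all points of $S$, and it is served.

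*Lower bound.* Let $S$ be consistent. Call $\nu$ *awake* if the vertices of $K_\nu$ are within distance 1 of $S$. The root is awake. We show that an awake node of height $j$ and its descendants contribute at least $\tau^j$ vertices to $S$.

For $j=0$, one of the two vertices of color $\star$ contributed by $\nu$ must belong to $S$. Let $j\ge1$. If $S$ meets $K_\nu$, then all children of $\nu$ are awake. Otherwise, the demand interval of color $(j,B)$ has a neighbor in $S$ of that color. This neighbor is a supply point of a $u$-child with $u\in B$, and that child is awake. In both cases at least $\tau$ children are awake, and induction applies. ∎

Any two of our intervals are nested or disjoint. So $G_D$ is trivially perfect, and hence it is also a cograph and a permutation graph. With the parameters of Theorem 16, it has $D|\mathcal B|+1=n^{o(1)}$ colors, and Lemma 14 gives the following.

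**Theorem 18.** *Assume ETH. For all fixed $\beta\ge1$ and $\varepsilon>0$, MCS on interval graphs has no $n^{1/(1+\beta)-\varepsilon}$-approximation running in time $2^{O(\log^\beta n)}$. The same holds for circular-arc graphs, permutation graphs, and graphs of clique-width two.*

## 7. Hardness of Approximating MCS on Circle Graphs

A circle graph is the intersection graph of chords of a circle. Let $\Phi$ be a circuit of binary AND and OR gates, without constants and with $\ell$ inputs. We count the inputs as gates. Subdivide each wire by an identity gate.

**Circle graph construction.** Mark a top arc and a bottom arc on the circle. A *short* chord has both ends on one of these arcs, and a *vertical* chord joins the two arcs. A *horizontal* chord separates the two arcs, so it crosses every vertical chord and no short chord.

- **Sites.** Each gate has a pair of crossing short chords, called its *sites*. Different pairs occupy disjoint parts of the circle. Original gates are on top and red, and identity gates are at the bottom and blue. As an exception, the two sites of the output gate are yellow.
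- **Links.** Each site of an AND or identity gate *requires* all predecessors of that gate. The two sites of an OR gate require its first and its second predecessor, respectively. For each site and each gate $g$ that it requires, add a vertical chord with the color of $g$. Among the short chords, it crosses exactly that site and the two sites of $g$.
- **Helpers.** Add a red short *anchor* at the bottom and a blue one on top, away from the sites. For each gate other than the output, add a vertical chord of its color. Among the short chords, it crosses exactly the two sites of the gate and the anchor of that color.
- **Guards.** Add $\ell+1$ pairwise noncrossing green horizontal chords. One is the *hub*, and the others are *guards*.
- **Pendant vertices.** Attach a red, a blue and a green pendant vertex to the hub. Attach a green pendant vertex to one helper. Each is drawn as a tiny chord around one endpoint.

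**Lemma 19.** *If a satisfying assignment makes $g$ gates true, then $\mathrm{opt}\le g+6$. Conversely, some satisfying assignment has at most $\mathrm{opt}$ true inputs.*

*Proof.* ($\Rightarrow$) Select the two anchors and the four pendant vertices. For each true gate, select one site all of whose required gates are true. We check the unselected vertices.

- Helpers and the hub have selected neighbors of their own color.
- A guard has no selected neighbor. It is at distance 2 from the green pendant vertex of the helper.
- If a link has a selected neighbor, then its required gate is true and has a selected site of the color of the link. Otherwise, a pendant vertex of the hub serves the link at distance 2.
- An unselected site is served by its partner if the gate is true. Otherwise it has no selected neighbor, and an anchor serves it at distance 2.

($\Leftarrow$) Let $S$ be consistent. If $|S|\ge\ell$, take the all-true assignment. So suppose that $|S|<\ell$. Then $S$ contains no vertical chord: the guards have no green neighbors, so a selected vertical chord would force all $\ell$ guards into $S$.

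Consider a selected site and one of its links to a required gate. The link needs a selected neighbor of its own color, and only the two sites of the required gate qualify. Set an input to true if it has a selected site. By induction, every gate with a selected site is true. Since $S$ contains a yellow vertex, the output is true. ∎

**Theorem 20.** *Assume ETH. For every fixed $\varepsilon>0$, MCS on circle graphs with four colors has no $n^{1-\varepsilon}$-approximation running in quasi-polynomial time.*

*Proof.* Fix $\beta\ge1$, and take $e=2$, $\kappa=\lfloor2\beta\rfloor+2$ and $D=p^2$. Passing all tests of Section 4 is expressed by a monotone circuit $\Phi_1$ with $m$ inputs and size $2^{O(D)}$. Obtain $\Phi_j$ from $\Phi_1$ by replacing its inputs with disjoint copies of $\Phi_{j-1}$.

The circuit $\Phi_D$ has $m^D$ inputs and size at most $2^{O(D)}m^D$. By induction, each of its satisfying assignments has at least $\tau^D$ true inputs. The assignment whose true inputs are indexed by $(U^*)^D$ satisfies it. This assignment makes at most $2^{O(D)}\tau^D$ gates true, because a copy of $\Phi_1$ with no true input has no true gate.

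Lemma 19 now gives the hypothesis of Lemma 14. Here $\kappa$ does not depend on $r$, so $r/(\kappa+r+1)$ tends to 1 as $r$ grows. ∎

## 8. Conclusion

Under ETH, the approximation exponent of MCS in time $2^{O(\log^\beta n)}$ is exactly $1/(1+\beta)$ on trees, on interval and circular-arc graphs, and on the other classes of Lemma 3. It is 1 on circle graphs.

Our hard trees and interval graphs use many colors and many ties. Planar graphs and planar point sets have unbounded width, so our algorithm does not apply to them. Their approximability with two colors is not settled by this work. It would also be interesting to reduce the factor $n^{o(1)}$ in Theorem 11 to a polylogarithm.
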